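# Realizing wild refinement monoids by von Neumann regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *refinement cone* is a conical commutative monoid with the refinement property. Let $k$ be a countable field and $M$ a countable refinement cone. We show that $M$ is the monoid of finitely generated projective modules over a von Neumann regular $k$-algebra in two cases: when $M$ is strongly separative and almost unperforated, and when $M$ is a direct limit of countable refinement cones all of whose nonzero quotients have minimal elements. In particular, we determine the monoids of the countable semiartinian regular rings.

## §0. Introduction.

In [12], K. R. Goodearl asks which monoids occur as $V(R)$ for a von Neumann regular ring $R$. Each of them is a refinement cone. Some refinement cones of size $\aleph_2$ do not occur [18], and the *realization problem* [1] asks whether all countable ones do.

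The answer is positive for finitely generated refinement cones (Ara, Bosa and Pardo [3]) and for the larger class of super adaptable ones (Ara, Bosa, Cantier, Pardo and Vilalta [2]). All of these are *tame*, that is, direct limits of finitely generated refinement monoids [4]. For the other, *wild*, monoids, the closest earlier work is that of Ara and Goodearl [5], who realize two specific examples. We treat two whole classes. Call a refinement cone *scattered* if each of its nonzero quotients by an ideal has a minimal nonzero element.

**Theorem.** *Let $k$ be a countable field and $M$ a countable refinement cone. Assume one of the following:*

(a) *$M$ is strongly separative and almost unperforated;*

(b) *$M$ is a direct limit of countable scattered refinement cones.*

*Then $M\cong V(R)$ for a countable regular $k$-algebra $R$. If $u$ is an order-unit of $M$, one can take $R$ unital with $[R]=u$.*

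Class (b) contains the countable tame cones and both examples of [5]. The restriction on $k$ is necessary, by [1, §4] and [5]. We do not settle the realization problem in full: all our monoids are separative.

The plan comes from Wehrung's embedding theorems [17]. There, one equation system at a time is solved by an amalgamation that does not disturb the given cone, and a union of such steps solves them all. We apply this to module categories whose objects carry labels in $M$, and the equations to be solved are $\alpha=\alpha\beta\alpha$. The sections are as follows.

— Section 1 enlarges $M$ by a group of invertible elements, which records how two elements are equidecomposed. It rests on the representation theorem of Dobbertin and Wehrung [8, 19].

— Section 2 introduces the labelled categories. They are modelled on Schofield's universal localizations [15] and King's semistable modules [13].

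— Section 3 contains the two main extension steps. One uses the gluing construction of MacPherson and Vilonen [14].

— Section 4 proves (b), by induction along a composition series.

— Section 5 deduces (a), by approximating $M$ with scattered cones inside an ultrapower.

Monoids are commutative and carry the algebraic preordering. *Ideal* means order-ideal, and $x\propto y$ means $x\le ny$ for some $n$. A monoid is *separative* if $a+c=b+c$ implies $a=b$ whenever $c\propto a$ and $c\propto b$. It is *strongly separative* if $c\propto a$ suffices (see [6]). It is *almost unperforated* if $(n+1)a\le nb$ implies $a\le b$.

A nonzero $p$ is *minimal* if $0\ne q\le p$ implies $p\le q$. In a refinement cone, the ideal generated by such a $p$ is either $\mathbb Z^+$ or *purely infinite simple*, meaning that its nonzero elements form a group. So a scattered cone has a continuous well-ordered chain of ideals with factors of these two kinds. It is separative, because separativity of refinement monoids is preserved by extensions [6, Theorem 4.5]. We also use Rédei's theorem that finitely generated monoids are finitely presented.

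## §1. Type monoids and flows.

Let a group $G$ act on a locally compact, zero-dimensional Hausdorff space $\Omega$. Let $C(\Omega)$ be the group of compactly supported continuous maps $\Omega\to\mathbb Z$. The *type monoid* $\operatorname{Typ}(\Omega)$ is the quotient of $C(\Omega)^+$ by equidecomposability: $[x]=[y]$ when $x=\sum x_g$ and $y=\sum gx_g$ with $x_g\ge0$. It is a refinement cone.

**Theorem 1.1** [19, Theorem 4.8.9]. *Every countable refinement cone is isomorphic to some $\operatorname{Typ}(\Omega)$.*

Fix a separative $M=\operatorname{Typ}(\Omega)$. Its ideals $I$ correspond to the closed invariant sets $Z$: the ideal consists of the classes of functions vanishing on $Z$, and $M/I=\operatorname{Typ}(Z)$.

A *flow* is a finitely supported family $f=(f_g)_{g\in G}$ in $C(\Omega)$. Put $\partial f=\sum(gf_g-f_g)$. Write $|x|$ and $|f|$ for the unions of the orbits meeting the supports of $x$ and $f$. Then $[x]\propto[y]$ if and only if $|x|\subseteq|y|$.

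**Definition 1.2.** The monoid $\widetilde M(\Omega)$ consists of the pairs $(x,f)$, with $x\in C(\Omega)^+$ and $f$ a flow, modulo the congruence
$$(x,f)\equiv(y,h)\iff x+\partial f=y+\partial h,\quad |x|=|y|,\quad |f-h|\subseteq|x|.$$
For $a=(x,f)$ put $\pi a=[x]$, $\chi a=x+\partial f$ and $|a|=|x|$. For an orbit $o$, put $a(o)=\infty$ if $o\subseteq|a|$, and $a(o)=f|_o$ otherwise.

Restriction to a closed invariant set $Z$ is a homomorphism $a\mapsto\bar a$ into $\widetilde M(Z)$.

**Lemma 1.3.**

(a) *$\pi$ is a homomorphism onto $M$, and $\pi a=\pi b$ if and only if $a$ and $b$ differ by an invertible element.*

(b) *The maps $\chi$ and $a\mapsto a(o)$ are additive, and together they separate elements.*

(c) *If $\chi a=\chi b$ and $a,b$ agree on all orbits in $Z$, then $a+(s,0)=b+(s,0)$ for some $s\geq0$ vanishing on $Z$.*

**Proof.** (a) Suppose $x-y=\partial f$ with $|f|\subseteq|x|=|y|$. Splitting $f$ into positive and negative parts gives $[x]+c=[y]+c$ with $c\propto[x],[y]$. So $[x]=[y]$. Conversely, an equidecomposition provides such an $f$. Both assertions follow.

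(b) This restates the definition.

(c) Let $a=(x,f)$ and $b=(y,h)$. Let $K$ be the union of the supports of $x$, $y$ and $f-h$, with $|x|\cap|y|$ removed. Then $K$ is compact, and $a,b$ differ exactly on the orbits meeting $K$. Take for $s$ the indicator of a compact open neighbourhood of $K$ missing $Z$. ∎

Equations in $\widetilde M(\Omega)$ depend on only finitely much of $M$.

**Lemma 1.4.** *Let $a_1,\dots,a_n\in\widetilde M(\Omega)$ satisfy a finite system $\Sigma$ of equations. There are a finitely generated monoid $N$, a homomorphism $N\to M$ and preimages $\nu_i\in N$ of the $\pi a_i$, with $\nu_i=0$ when $\pi a_i=0$, having the following property. For each homomorphism $\varphi$ from $N$ to a separative $\operatorname{Typ}(\Omega')$, the system $\Sigma$ has a solution $(a_i')$ in $\widetilde M(\Omega')$ with $\pi a_i'=\varphi\nu_i$.*

**Proof.** Write $a_i=(x_i,f_i)$. Choose a finite disjoint family $\mathcal B_0$ of compact open sets whose indicators span all the $x_i$ and $f_{i,g}$. Choose a finite disjoint family $\mathcal B_1$ whose unions include all $b$ and $gb$, for $b\in\mathcal B_0$ and $g$ occurring in some $f_i$.

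Take $\mathcal B_1$ as a set of generators for $N$. Impose the relations $b=gb$. Whenever $c\in\mathcal B_1$ lies in $|y|$, where $y$ is the first component of a side of an equation of $\Sigma$, impose a relation $c+t=my$ that holds in $M$, with $t$ a new generator. Let $\nu_i$ be the element given by $x_i$.

Given $\varphi$, represent each $\varphi(c)$ by a function on $\Omega'$, and extend linearly to a map $x\mapsto x'$. Choose flows $h_{g,b}$ supported in $|1_b'|$ with $\partial h_{g,b}=1_{gb}'-1_b'$, and put $f'=\sum f_g(b)h_{g,b}$. Then $\partial f'=(\partial f)'$. The relations of $N$ preserve the required inclusions of supports. So the pairs $(x_i',f_i')$ solve $\Sigma$. ∎

## §2. Labelled categories.

Fix a countable field $k$ and a countable separative $M=\operatorname{Typ}(\Omega)$. A *module category* is the category of finite-dimensional modules over a finitely generated $k$-algebra. A monoid-valued function $\delta$ on the submodules of a family of modules is *balanced* if
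$$\delta(U)+\delta(U_0')=\delta(U')+\delta(U_0)\quad\text{whenever}\quad U/U_0\cong U'/U_0'.\tag{1}$$
This includes the modular law $\delta(U)+\delta(U')=\delta(U\cap U')+\delta(U+U')$.

**Definition 2.1.** A *weight* $w=(\mathcal A,\mathcal T,\ell)$ consists of a module category $\mathcal A$, a finite family $\mathcal T$ in $\mathcal A$, and a function $\ell=\pi\delta$ on the submodules of members of $\mathcal T$. Here $\delta$, called a *lift*, is a balanced function into $\widetilde M(\Omega)$ with finitely many values and with $\delta(0)=0$.

A module is *positive* if it has a finite filtration with factors of the form $U/U_0$, where $U_0\subseteq U\subseteq T\in\mathcal T$ and $\ell(U_0)=0$.

**Lemma 2.2.** *Positive modules are closed under submodules and extensions. The rule $\delta(U/U_0)=\delta(U)-\delta(U_0)$ extends to a function $\delta$ on positive modules that is additive on short exact sequences. This function is balanced, and it takes finitely many values on the submodules of each positive module.*

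**Proof.** The closure properties are clear. Take two such filtrations $(B_i)$ and $(B_j')$ of one module, and put $B_{ij}=B_i\cap B_j'$. The module $B_{ij}/B_{i-1,j}$ embeds in the $i$-th factor of the first filtration, and so receives a value $h_{ij}$. Likewise $B_{ij}/B_{i,j-1}$ receives a value $v_{ij}$ from the second.

Apply (1) to the common subquotient $B_{ij}/(B_{i-1,j}+B_{i,j-1})$. This gives $h_{ij}+v_{i-1,j}=v_{ij}+h_{i,j-1}$. Hence all monotone paths across the grid have the same sum, and the two boundary paths give the sums for the two filtrations. So $\delta$ is well defined, and additivity follows.

For (1), compute $\delta$ of the pullback of $U$ and $U'$ over their common quotient in two ways. The last assertion follows by intersecting submodules with one fixed filtration. ∎

Call $\ell(B)=\pi\delta(B)$ the *label* of $B$. Call $B$ *null* if it is positive with label $0$. Inducing a filtration shows that the quotient of a positive module by a null submodule is positive. The image of a null module in a positive one is null, since $M$ is conical.

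Let $\mathcal R(w)$ be the category of positive modules, localized at the maps with null kernel and null cokernel.

**Lemma 2.3.** *These maps admit a calculus of left fractions* [10]. *A map vanishes in $\mathcal R(w)$ if and only if its image lies in a null submodule. Isomorphic objects of $\mathcal R(w)$ have equal labels.*

**Proof.** The class of these maps is closed under composition and pushouts. If $fs=0$ with $s$ in the class, then $\operatorname{im}f$ is null, and dividing by it kills $f$. This proves the first two assertions.

Let $f\colon B\to C$ become invertible. Then $\ker f$ lies in a null module $B_0$. It is null, being the kernel of $B_0\to C$. There is $g\colon C\to B'$ such that $s=gf$ has null kernel and cokernel, and $\ker g$ is null for the same reason as $\ker f$.

The module $gC/sB\subseteq B'/sB$ is positive. The surjection $C\to gC/sB$ kills $f$, so it vanishes in $\mathcal R(w)$. Thus $gC/sB$ is null, and $\ell(C)=\ell(gC)=\ell(sB)=\ell(B)$. ∎

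An *extension* $w\to w'$ is an exact $k$-linear functor $\iota$ that takes each submodule of a member of $\mathcal T$ to a positive module with the same label. It then does so for all positive modules, and it induces a functor $\mathcal R(w)\to\mathcal R(w')$.

For $C\in\mathcal A$, let $\mathcal A[C]\supseteq\mathcal A$ be the module category of triples $(Y,V,V\otimes C\to Y)$, with $Y\in\mathcal A$ and $V$ a finite-dimensional vector space.

**Lemma 2.4.** *Each of the following can be achieved in an extension.*

(a) *A given element of $M$ is a label.*

(b) *The family $\mathcal T$ consists of one module $T$, with $\delta(T)=0$, which contains a given positive module $B$.*

(c) *Two given positive modules with equal labels become isomorphic in $\mathcal R$.*

(d) *A given exact sequence $0\to B'\to B\to B''\to0$ of positive modules becomes split exact in $\mathcal R$.*

**Proof.** (a) Take the product of $\mathcal A$ with the category of vector spaces, and label the new simple object.

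(b) Put $C=B\oplus\bigoplus\mathcal T$ and $T=(C,k,\mathrm{id})\in\mathcal A[C]$. The proper submodules of $T$ are the submodules of $C$, and $T/U\cong T/U'$ forces $U=U'$. So we may set $\delta(T)=0$.

For (c) and (d), consider surjections $C_i\to B_i$ of positive modules $(i=1,2)$ with $\ell(B_1)=\ell(B_2)$. In $\mathcal A[C_1\oplus C_2]$, let $T_i=(B_i,k,p_i)$, where $p_i$ is the given surjection on $C_i$ and zero on the other summand. A nonzero quotient of $T_1$ is isomorphic to a quotient of $T_2$ only if both are simple. So we may add $T_1,T_2$ to $\mathcal T$, with $\delta(T_1)=0$ and $\delta(T_2)$ an invertible element such that $\delta(B_2)=\delta(T_2)+\delta(B_1)$. Put $E=(C_1\oplus C_2,k,\mathrm{id})$.

For (c), take $C_i=B_i$ to be the given modules. Both embed in $E$ with null quotient.

For (d), take $C_1=B$ and $B_1=C_2=B_2=B''$. Then $B$ and $B'\oplus C_2$ embed in $E$ with null quotients, and $B/B'$ and $C_2$ embed in $E/B'$ with null quotients. This splits the sequence. ∎

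By (b), each morphism $s^{-1}f$ of $\mathcal R(w)$ becomes isomorphic, in some extension, to an inclusion $U_0\subseteq U_1$ of positive modules: add to $f$ an embedding of its source in a null module.

The next result is the analogue of [17, Proposition 1.5].

**Proposition 2.5.** *Attach countably many requirements to each morphism arising in an extension of $w$. Assume that each requirement can be met by extending any given extension further, and stays met afterwards. Then there is a sequence $w\to w_1\to w_2\to\cdots$ meeting the requirements of all its morphisms, such that $\mathcal R=\varinjlim\mathcal R(w_n)$ has these properties:*

(i) *$\ell$ identifies the monoid of isomorphism classes of $\mathcal R$ with $M$;*

(ii) *all exact sequences of positive modules split in $\mathcal R$;*

(iii) *idempotents split in $\mathcal R$.*

**Proof.** Each $\mathcal R(w_n)$ is essentially countable. So we can enumerate the requirements, together with the tasks of Lemma 2.4, and meet them one at a time. This gives (i) and (ii).

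For (iii), we may write an idempotent of $B$ as $\varepsilon=fs^{-1}$, with $1-\varepsilon=t^{-1}g$ and $g\colon B\to C$. The map $gf$ vanishes in $\mathcal R$, so at some stage its image lies in a null submodule $C_0$. Put $U=g^{-1}C_0$. The module $B/U\subseteq C/C_0$ is positive, so $U$ is a summand of $B$ by (ii). Now $\varepsilon$ factors through $U$, and $1-\varepsilon$ vanishes on $U$. Hence $U$ is the image of $\varepsilon$. ∎

## §3. Two extension steps.

Let $Z$ be a closed invariant set, with ideal $I$. We first show that extensions may be constructed over $Z$.

**Lemma 3.1.** *Let $\iota\colon\mathcal A\to\mathcal A'$ and $r\colon\mathcal A'\to\mathcal A$ be exact $k$-linear functors between module categories, with $r\iota=\mathrm{id}$. Let $\mathcal T'\supseteq\iota\mathcal T$ be a finite family whose images under $r$ are positive. Let $j\colon\mathcal A'\to\mathbb Z$ and $\theta\colon\mathcal A'\to C(\Omega)$ be additive functions vanishing on $\iota\mathcal A$.*

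*Let $\gamma$ be a balanced function into $\widetilde M(Z)$, with finitely many values, on the submodules $L$ of members of $\mathcal T'$. Assume that:*

- *$\chi\gamma(L)=\chi\bar\delta(rL)+\theta(L)|_Z$ and $j(L)\ge0$;*
- *if $j(L)=0$, then $\theta(L)=0$ and $\gamma(L)=\bar\delta(rL)$.*

*Then $\iota$ is an extension to a weight on $(\mathcal A',\mathcal T')$ having a lift that restricts to $\gamma$.*

**Proof.** If $j(L)=0$, put $\delta'(L)=\delta(rL)$. Otherwise extend the flow of $\gamma(L)$ to a flow $f$ on $\Omega$, and put $z=\chi\delta(rL)+\theta(L)-\partial f$. This function is nonnegative on $Z$. Only finitely many pairs $(z,f)$ are needed. Choose $s\ge0$ vanishing on $Z$ such that every $z+s$ is nonnegative, and put $\delta'(L)=(z+j(L)s,f)$.

Each instance of (1) now holds after applying $\chi$, and it holds on $Z$. Its two sides have the same total value of $j$. If this total is $0$, the instance holds because $r$ is exact. Otherwise $s$ occurs on both sides. By Lemma 1.3(c), enlarging $s$ makes these finitely many equations hold. ∎

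For the rest of the section, let $O\subseteq Z$ be a relatively open invariant set such that $\operatorname{Typ}(O)$ is $\mathbb Z^+$ or purely infinite simple. In the first case $O$ is one orbit of isolated points. In both cases, an open invariant subset of $Z$ that meets $O$ contains $O$.

Call a positive module $B$ *inner* if $|\bar\delta(B)|\subseteq O$, and *outer* if $|\bar\delta(B)|$ misses $O$.

**Lemma 3.2.** *Let $U_0\subseteq U_1$ be positive modules, one inner and the other outer. In some extension there is a module $L$ with $\iota U_0\subseteq L\subseteq\iota U_1$ and with label in $I$.*

**Proof.** By Lemma 2.4(b), assume that $\mathcal T=\{T\}$, $\delta(T)=0$ and $U_1\subseteq T$. Vector space duality, with $\delta^*(U^\perp)=\delta(U)$, takes such weights to weights of the same kind and reverses inclusions. The extension built below is again of this kind. So we may assume that $U_0$ is inner and $U_1$ is outer.

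*Step 1. An abelian subcategory.* Put $O^\flat=\overline O\setminus O$. Call $B$ *bounded* if $|\bar\delta(B)|$ misses $O^\flat$. Inner and outer modules are bounded, and the bounded labels form an ideal.

Let $\mathcal W$ consist of the modules isomorphic to $U'/U$, where $U\subseteq U'$ are bounded submodules of some $T^n$. By (1), $\mathcal W$ is closed under kernels and cokernels. Also by (1), the subobjects of $U'/U$ in $\mathcal W$ are the $U''/U$ with $U''$ bounded.

We produce a projective generator by a standard argument (cf. [7, 2.14]). List a basis of $T$ as a vector $t\in T^n$, and let $Q$ be the least bounded submodule of $T^n$ containing $t$. For $Y=U'/U\in\mathcal W$, evaluation at $t$ is a bijection $\operatorname{Hom}(Q,Y)\to Y$. Indeed, it is injective by minimality of $Q$. For surjectivity, any element of $U'\subseteq T^m$ is the image of $t$ under a scalar matrix, and this matrix maps $Q$ into $U'$, again by minimality.

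So $Q$ is a projective generator of $\mathcal W$. With $\Gamma=\operatorname{End}Q$, the functor $\Phi=\operatorname{Hom}(Q,-)$ on $\mathcal A$ restricts to an equivalence $\mathcal W\to\operatorname{mod}\Gamma$. We identify the two Grothendieck groups, which are free.

For $Y=U'/U\in\mathcal W$, the restrictions of $\bar\delta(U')$ and $\bar\delta(U)$ to $O^\flat$ are invertible. Their difference is a flow on $O^\flat$, which depends only on $Y$ and is additive in $Y$. Lift it to an additive function $\lambda$ from $K_0(\mathcal W)$ to flows on $\overline O$. Put
$$\theta(Y)=\bigl(\chi\bar\delta(U')-\chi\bar\delta(U)\bigr)\big|_{\overline O}-\partial\lambda(Y).$$
This function vanishes on $O^\flat$. So $\theta$ is an additive map into $C(O)\subseteq C(Z)$. Lift it additively to $C(\Omega)$.

*Step 2. Gluing.* Let $g_1,\dots,g_d$ generate the algebra underlying $\mathcal A$. Put $FY=\operatorname{Hom}_k(Q,Y)$, a right $\Gamma$-module. Define $\tau\colon FY\to(FY)^d$ by $\tau f=(g_if-fg_i)_i$. Then $F$ is exact and $\ker\tau=\Phi Y$.

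Let $\mathcal A'$ be the category of quadruples $(Y,b,p,q)$, where $Y\in\mathcal A$, $b\in\operatorname{mod}\Gamma$, and
$$FY\xrightarrow{\ p\ }b\xrightarrow{\ q\ }(FY)^d$$
are $\Gamma$-linear maps with $qp=\tau$. These data amount to finitely many linear maps subject to polynomial identities, so $\mathcal A'$ is a module category.

Put $\iota Y=(Y,FY,\mathrm{id},\tau)$, and let $r$ be the first component. To an object $L$ attach the class $[L]=[b]-[FY]\in K_0(\operatorname{mod}\Gamma)$. Let $j(L)$ be the dimension of this class, and put $\theta(L)=\theta([L])$.

A submodule $L$ of $\iota T$ is a pair $(U,b)$ with $FU\subseteq b\subseteq FT$, such that $b/FU$ is a submodule of $\Phi(T/U)$. If $U$ is bounded, then $b/FU=\Phi(U^\sharp/U)$ for a unique bounded $U^\sharp\supseteq U$. In that case $b\cap\Phi T=\Phi U^\sharp$.

*Step 3. The new values.* Define $\gamma(L)\in\widetilde M(Z)$ by $\chi\gamma(L)=\chi\bar\delta(U)+\theta(L)|_Z$ and
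$$\gamma(L)(o)=\begin{cases}\bar\delta(U)(o)&\text{if }o\not\subseteq O,\\ \infty&\text{if }o\subseteq O\text{ and }U\text{ is unbounded},\\ \bar\delta(U^\sharp)(o)-\lambda([L])|_o&\text{if }o\subseteq O\text{ and }U\text{ is bounded}.\end{cases}$$
We check that such an element exists.

If $U$ is bounded, glue a representative of $\bar\delta(U)$ on $Z\setminus O$ to a representative of $\bar\delta(U^\sharp)-\lambda([L])$ on $\overline O$. They agree on $O^\flat$, by the choice of $\lambda$.

If $U$ is unbounded, write $\bar\delta(U)=(z,f)$. The support of $z$ meets $O^\flat$, so it meets $O$, and it does so in an infinite set when $\operatorname{Typ}(O)=\mathbb Z^+$. Write $\theta(L)|_Z=\theta^+-\theta^-$ with $\theta^\pm\in C(O)^+$. Some $z_1\le z$ in $C(O)^+$ is equidecomposable with $\theta^-$, say $\theta^-=z_1+\partial h$ with $h$ supported in $O$. Take $\gamma(L)=(z-z_1+\theta^+,f-h)$.

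*Step 4. Balance.* Consider an instance of (1) for $\gamma$. Since $r$ is exact and $[L]$ is additive, it holds after applying $\chi$, and it holds off $O$. If one side involves an unbounded $U$, then so does the other, and both are $\infty$ on $O$.

In the remaining case all four first components are bounded. It then suffices to show that, for $K=(W,c)\subseteq L=(U,b)$, the isomorphism class of $L/K$ determines that of $U^\sharp/W^\sharp$.

Let $x\in b$ satisfy $\tau x\in(FW)^d$. Its image in $F(T/W)$ lies in $\Phi(T/W)$, and so lifts to some $y\in\Phi T$. Then $x-y\in FW\subseteq c$, whence $y\in b\cap\Phi T=\Phi U^\sharp$. So the map $q$ of $L/K$ has kernel
$$(\Phi U^\sharp+c)/c\cong\Phi U^\sharp/\Phi W^\sharp\cong\Phi(U^\sharp/W^\sharp).$$
As $\Phi$ is an equivalence on $\mathcal W$, this proves the claim.

The function $\gamma$ has finitely many values, so Lemma 3.1 applies with $\mathcal T'=\{\iota T\}$. Take $L$ with $U=U_0$ and $U^\sharp=U_1$. Then $|\gamma(L)|$ misses $Z\setminus O$ because $U_0$ is inner, and it misses $O$ because $U_1$ is outer. So the label of $L$ lies in $I$. ∎

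For the second step, let $U_0\subseteq U_1$ be positive. In $\mathcal A[U_0]$, put $E=(U_0,k,\mathrm{id})$ and $Y=U_1+E=(U_1,k,\subseteq)$. The submodules of $Y$ are the submodules of $U_1$ and the modules $U+E$ with $U_0\subseteq U\subseteq U_1$.

**Lemma 3.3.** *Assume $Z=\overline O$. Let $e\in\widetilde M(Z)$ satisfy $|e|=O$. For $U_0\subseteq U\subseteq U_1$, choose $x_U$ from a finite set so that $x_U+e=\bar\delta(U)$. On the submodules of members of $\mathcal T\cup\{Y\}$, define $\gamma_0(U+E)=x_U$, and $\gamma_0=\bar\delta$ on modules in $\mathcal A$.*

*Suppose that, in each instance of* (1) *for $\gamma_0$, one side is invertible if and only if the other is. Then there is an extension with family $\mathcal T\cup\{Y\}$ in which the label of $U+E$ equals $\pi x_U$ modulo $I$.*

**Proof.** Let $r$ be the first component of a triple, and $j$ the dimension of the second. Then $\gamma_0(L)+j(L)e=\bar\delta(rL)$. So each instance of (1) holds after adding one multiple of $e$ to both sides. It therefore holds after applying $\chi$, and it holds off $O$.

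If both sides are noninvertible, then both are $\infty$ on $O$, since $O$ is dense. So they are equal. If both are invertible, they differ by an element of the group $H$ of flows supported in $O$ with zero boundary.

Call $L$ *tight* if $\gamma_0(L)$ is invertible. The tight submodules of a member of the family form a sublattice containing $0$. An isomorphism between two intervals with tight endpoints matches their tight members.

Call an interval a *step* if its endpoints are its only two tight members. For each isomorphism class $X$ of quotients of steps, let $\varepsilon(X)$ be the increment of $\gamma_0$ along one such step. Choose that step inside $\mathcal A$ if possible. All steps of class $X$ inside $\mathcal A$ then have increment $\varepsilon(X)$, and the others have this increment modulo $H$.

For tight $L$, let $\gamma(L)$ be the sum of the $\varepsilon(X)$ along a maximal tight chain from $0$ to $L$. By the Jordan–Hölder theorem, this does not depend on the chain. For other $L$, put $\gamma(L)=\gamma_0(L)$.

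Then $\gamma$ has finitely many values, differs from $\gamma_0$ by elements of $H$, and agrees with $\gamma_0$ on $\mathcal A$. The instances of (1) with invertible sides now hold by construction, and the others are unaffected. Apply Lemma 3.1, with $\theta$ equal to $-j$ times an extension of $\chi e$ to $\Omega$. ∎

## §4. Scattered cones and their limits.

For an ideal $I$ of $M$, the morphisms that factor through an object with label in $I$ form a two-sided ideal of $\mathcal R(w)$. Say that $\alpha$ is *regular modulo $I$* if $\alpha-\alpha\beta\alpha$ lies in this ideal for some $\beta$. We use McCoy's observation that $\alpha$ is regular modulo $I$ as soon as some $\alpha-\alpha\beta\alpha$ is.

Keep $Z$, $I$ and $O$ as in Section 3, and let $I'$ be the ideal of outer labels. It corresponds to the closed set $\overline O$. When $\operatorname{Typ}(O)=\mathbb Z^+$, the *mass* of a label is the sum over $O$ of a representing function.

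**Lemma 4.1.** *Let the source or the target of $\alpha$ be inner, and of mass at most $1$ if $\operatorname{Typ}(O)=\mathbb Z^+$. Then $\alpha$ is regular modulo $I'$ in some extension.*

**Proof.** Represent $\alpha$ as an inclusion $U_0\subseteq U_1$, and let bars now denote restriction to $\overline O$. After applying Lemma 3.3, we may split the sequence
$$0\to U_0\to U_1\oplus E\to Y\to0$$
by Lemma 2.4(d). If $E$ is outer, then $\alpha$ is a split monomorphism modulo $I'$. If $Y$ is outer, it is a split epimorphism modulo $I'$. If some module between $U_0$ and $U_1$ is outer, then $\alpha$ is zero modulo $I'$.

*Case 1: $\operatorname{Typ}(O)=\mathbb Z^+$.* We may assume that all modules between $U_0$ and $U_1$ have mass at least $1$. Let $e$ be the value of $\bar\delta$ at the inner endpoint, and choose the $x_U$ using Lemma 1.3(a). The masses of $\gamma_0$ satisfy (1), and invertibility means mass $0$. So Lemma 3.3 applies, and it makes $E$ or $Y$ outer.

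*Case 2: $\operatorname{Typ}(O)$ is purely infinite and $U_0$ is inner.* Call a module *falling* if it is isomorphic to $V/V_0$ with $V_0\subseteq V$ positive and $V$ outer. Suppose $U/U_0$ is falling. The pullback $P$ of $U$ and $V$ gives exact sequences
$$0\to U_0\to P\to V\to0,\qquad0\to V_0\to P\to U\to0.$$
Once they split, $U_0\to U$ is a split epimorphism modulo $I'$, and $|\bar\delta(U)|\subseteq O$. Replace $U_0$ by $U$ and repeat, postponing the splittings until the end. We may thus assume that $U_1/U_0$ has no nonzero falling submodule, and it suffices to make $\alpha$ zero or split monic modulo $I'$.

We may also assume that $U_0$ is not outer. Then no module $U$ between $U_0$ and $U_1$ is outer, since otherwise $U/U_0$ would be falling. Put $e=\bar\delta(U_0)$ and $x_{U_0}=0$. For $U\ne U_0$ we have $2e\le\bar\delta(U)$, so we can choose $x_U$ noninvertible. The only tight module outside $\mathcal A$ is then $E$.

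To check the hypothesis of Lemma 3.3, let $L/L_0\cong L'/L_0'\neq0$ with $L$ and $L_0'$ tight. We must show that $L_0$ and $L'$ are tight. This is clear if $L$ and $L_0'$ both lie in $\mathcal A$.

Suppose $L_0'=E$. Then the quotient is a nonzero submodule of $U_1/U_0$. It is not falling, so $L\notin\mathcal A$. But $L\ne E$, since $E$ has no nonzero quotient in $\mathcal A$. So this case does not occur.

Suppose $L=E$ and $L_0'\in\mathcal A$. Then $L'/L_0'$ is generated by its second component, so $L'=E+L_0'$. Since $L'/E$ is a quotient of $L_0'$, it is falling, and hence $L'=E$. Finally, $E/L_0\cong E/L_0'$ gives $L_0=L_0'$.

*Case 3: $\operatorname{Typ}(O)$ is purely infinite and $U_1$ is inner.* Call a module *rising* if it is isomorphic to $V/V_0$ with $V_0\subseteq V$ positive and $V_0$ outer. The same pullback shows that an inclusion with rising quotient becomes split monic modulo $I'$. So we may assume that $U_1/U_0$ has no nonzero rising quotient, and that $U_1$ is not outer.

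Put $e=\bar\delta(U_1)$ and $x_{U_1}=0$, and choose the other $x_U$ noninvertible. The only tight module outside $\mathcal A$ is $Y$. In checking the hypothesis as above, only the case $L=Y$, $L_0'\in\mathcal A$ needs attention.

If $L_0\supseteq E$, then $Y/L_0$ is a nonzero rising quotient of $U_1/U_0$, which is excluded. Otherwise the isomorphism gives a map $\varphi\colon Y\to Y/L_0'$, which we rescale to be the identity on second components. Its difference with the natural projection kills $E$. The image of this difference is a quotient of $U_1/U_0$ contained in $U_1/L_0'$. It is therefore rising, hence zero. So $L'=Y$ and $L_0=L_0'$. ∎

**Proposition 4.2.** *If $M$ is a countable scattered refinement cone, then every morphism of $\mathcal R(w)$ becomes regular in some extension of $w$.*

**Proof.** Fix a continuous chain of ideals $(I_\xi)_{\xi\le\kappa}$ from $0$ to $M$, with $\kappa$ countable and each factor equal to $\mathbb Z^+$ or purely infinite simple. Each factor $I_{\xi+1}/I_\xi$ determines sets $Z$ and $O$. Apply Proposition 2.5 with two requirements for each $\xi$:

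- a morphism between an inner and an outer object, in either direction, factors through an object with label in $I_\xi$ (Lemma 3.2);
- the conclusion of Lemma 4.1 holds.

We work in the limit $\mathcal R$.

*Claim. If $\ell(D)\in I_{\xi+1}$, then all morphisms from or to $D$ are regular modulo $I_\xi$.*

Let $u\colon D\to C$ be as in Lemma 4.1. Some $u-u\beta u$ factors through an outer object, and the first factor vanishes modulo $I_\xi$. Morphisms to $D$ are treated in the same way.

In the case $\mathbb Z^+$, a general $D$ is a direct sum of objects of mass at most $1$, by Proposition 2.5(i). The property passes to direct sums. Indeed, let $u=(u_1,u_2)$ and $u_1=u_1\beta_1u_1$ modulo $I_\xi$. McCoy's observation reduces $u$ to $(1-u_1\beta_1)u_2$. This proves the Claim.

Given $\alpha$, let $\zeta$ be least such that $\alpha$ is regular modulo $I_\zeta$. It is not a limit ordinal. Suppose $\zeta=\xi+1$, and write $\alpha-\alpha\beta\alpha=uv$, factoring through $D$ with $\ell(D)\in I_{\xi+1}$. Computing modulo $I_\xi$, choose $u'$ with $u=uu'u$. Then choose $v'$ with $v_1=v_1v'v_1$, where $v_1=u'uv$. We get $uv(v'u')uv=uv$. So $\alpha$ is regular modulo $I_\xi$, a contradiction.

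Hence $\zeta=0$. Thus $\alpha$ is regular in $\mathcal R$, and therefore at a finite stage. ∎

Let $M^*$ be the ultrapower of $M$ by a fixed nonprincipal ultrafilter on $\mathbb N$.

**Definition 4.3.** A refinement cone $M$ is *approximately scattered* if, for each homomorphism $N\to M$ with $N$ finitely generated, the composite $N\to M^*$ factors through a countable scattered refinement cone.

Such an $M$ is separative, since scattered cones are.

**Theorem 4.4.** *Every countable, approximately scattered refinement cone $M$ is $V(R)$ for a countable regular $k$-algebra $R$. Any order-unit of $M$ can be realized as $[R]$, with $R$ unital.*

**Proof.** We first extend Proposition 4.2 to $M$. Let $w$ be a weight over $M$ and $\alpha$ a morphism of $\mathcal R(w)$. Apply Lemma 1.4 to the values of a lift and to the equations (1). Factor the resulting map as $N\to M_0\to M^*$, with $M_0$ countable and scattered.

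We obtain a weight $w_0$ over $M_0$ with the same category, the same family and the same null modules. So $\mathcal R(w_0)=\mathcal R(w)$. By Proposition 4.2, $\alpha$ becomes regular in an extension $\iota\colon w_0\to w_0'$.

Apply Lemma 1.4 to $w_0'$, obtaining $N'\to M_0\to M^*$. For $U\subseteq T\in\mathcal T$, the label of $\iota U$ is a sum of labels of $w_0'$, of bounded length, and its image in $M^*$ is $\ell(U)$. These are finitely many equations, and $N'$ is finitely presented. By Łoś's theorem, some homomorphism $N'\to M$ satisfies them.

Lemma 1.4 turns this homomorphism into a weight $w'$ over $M$ that extends $w$. Every null module of $w_0'$ is null for $w'$, so $\alpha$ is regular in $\mathcal R(w')$.

Now apply Proposition 2.5 to the empty weight, requiring every morphism to be regular. The limit $\mathcal R$ is an essentially countable additive $k$-category. Its morphisms are regular, its idempotents split, and its monoid of isomorphism classes is $M$.

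Take $R=\bigoplus\mathcal R(B,C)$, the sum running over representatives of the isomorphism classes. If $\ell(B)$ is an order-unit, every object is a summand of some $B^n$, and we may take $R=\operatorname{End}B$ instead. ∎

A homomorphism from a finitely presented monoid to a direct limit factors through a stage. So part (b) of the Theorem follows.

**Corollary 4.5.** *A monoid is $V(R)$ for a countable unital semiartinian regular ring $R$ if and only if it is a countable refinement cone with order-unit, each of whose nonzero quotients has an atom.*

**Proof.** For regular $R$, the quotients of $V(R)$ by its ideals are the monoids $V(R/J)$, with $J$ an ideal of $R$ (see [1, §3] and [6, Proposition 1.4]). Their atoms are the classes of simple projective modules. Apply Theorem 4.4. ∎

**Corollary 4.6.** *The following are realizable by regular $k$-algebras: the type monoid of any action on a countable compact Hausdorff space, and any countable tame refinement cone.*

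**Proof.** In the first case, each nonempty closed invariant set has an isolated point, whose class is an atom. In the second, the cone is a direct limit of finitely generated refinement cones, as one sees by dividing out invertible elements. These are scattered, since a generator that is minimal among the nonzero generators is a minimal element. ∎

## §5. The strongly separative case.

Let $M$ be a strongly separative, almost unperforated refinement cone. We work in $M^*$, which has the same properties and is countably saturated. Write $y\ll c$ if $ny\le c$ for all $n$, and put $\operatorname{Inf}(c)=\{y:y\ll c\}$.

**Lemma 5.1.**

(a) *$\operatorname{Inf}(c)$ is an ideal, and $c\propto c'$ implies $\operatorname{Inf}(c)\subseteq\operatorname{Inf}(c')$.*

(b) *If $t\ll c+t$, then $t\ll c$.*

(c) *If $x\ll c+c'$, then $x=x'+x''$ with $x'\ll c$ and $x''\ll c'$.*

(d) *If $c+y=c+z$, then $y$ and $z$ are equal modulo $\operatorname{Inf}(c)$.*

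(e) *The quotient by $\operatorname{Inf}(v)$ of the ideal generated by $v$ is the positive cone of a dimension group.*

**Proof.** (a) If $y\ll c\le mc'$, then $(m+1)ny\le mc'$, so $ny\le c'$. Sums of elements of $\operatorname{Inf}(c)$ taken two at a time lie in $\operatorname{Inf}(2c)=\operatorname{Inf}(c)$.

(b) Cancel $t$ from $nt+r=c+t$, for $n\ge2$, using strong separativity.

(c) Since $2nx\le c+c'$, [17, Lemma 2.1] gives $x=\sum_{i\le 2n} x_i$ with $\sum ix_i\le c$ and $\sum(2n-i)x_i\le c'$. Grouping the terms gives $x=x'+x''$ with $nx'\le c$ and $nx''\le c'$. Now use saturation.

(d) This is the argument of [16, Lemma 1.11]. Refinement gives $y=w_1+y_1$, $z=w_1+z_1$ and $c=c_1+y_1=c_1+z_1$. Repeating this $n$ times gives $y=w+y_n$ and $z=w+z_n$ with $ny_n,nz_n\le c$. Now use saturation.

(e) By (a) and (d), the quotient is a cancellative refinement cone. So it is the positive cone of a directed interpolation group.

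In this group, suppose that $n(a-b)\le c$ for all $n\ge0$, with $a,b,c\ge0$. Fix $n$. Successive interpolations give $e_1,\dots,e_n\ge0,\,a-b$ with $\sum e_i\le c$. One more gives $e\ge0,\,a-b$ with $ne\le c$. For fixed lifts of $a,b,c$ to $M^*$, we thus find $e'$ with $a\le b+e'$ and $ne'\le c+v$. Saturation gives such an $e'$ in $\operatorname{Inf}(v)$, so $a\le b$ in the quotient.

The group is therefore archimedean, and hence unperforated [11, Proposition 1.24]. ∎

**Definition 5.2.** A *system* consists of a finite set $X$ of generators with integer heights, a homomorphism $\varphi$ from the free monoid $F(X)$ to $M^*$, and finitely many relations $c+y=c+z$ satisfied by $\varphi$. We require that $\varphi(y+z)\ll\varphi(c)$, and that the generators in $y+z$ be lower than all those in $c$. The system is *elementary* if each $c$ is a single generator.

A *solution* is a homomorphism $\psi$ from $F(X)$ to a separative monoid that satisfies the relations and has $\psi(y+z)\propto\psi(c)$ for each of them. A *reduction* to a second system is a homomorphism $F(X)\to F(X')$, compatible with the maps to $M^*$, along which solutions pull back to solutions.

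We always replace generators with image $0$ by $0$. This makes any relation with $c=0$ trivial.

**Lemma 5.3.** *Every system reduces to an elementary one.*

**Proof.** Make all heights positive. The *level* of a relation is the greatest height occurring in $y+z$. Take a nonelementary relation of greatest level, and write $c=g+c'$ with $g$ a generator. We suppress $\varphi$ from the notation.

By Lemma 5.1(c), split each generator occurring in $y+z$ into two generators of the same height. We get $y=y'+y''$ and $z=z'+z''$, with $y',z'\ll g$ and $y'',z''\ll c'$. Refine the equation
$$(g+y')+(c'+y'')=(g+z')+(c'+z'').$$
The off-diagonal entries $w_1,w_2$ satisfy $w_i\propto g$, $w_i\propto c'$ and
$$g+y'+w_1=g+z'+w_2,\qquad c'+y''+w_2=c'+z''+w_1.\tag{2}$$

By Lemma 5.1(d), $w_1$ and $w_2$ are equal modulo $\operatorname{Inf}(g)$. Refinement then gives a common summand of $w_1,w_2$ whose complements lie in $\operatorname{Inf}(g)$. By separativity, we can cancel this summand from (2). Doing the same for $c'$, we may assume $w_i\ll g$ and $w_i\ll c'$.

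Adjoin $w_1,w_2$ as generators of height $0$, and replace the chosen relation by (2). In any solution, adding the equations (2) and cancelling $w_1+w_2$ gives back the old relation. So this is a reduction.

The splitting lengthens the term $c$ only in relations of lower level. The process therefore ends, level by level. ∎

**Lemma 5.4.** *Given an elementary system and $a,b\in F(X)$ with $\varphi a=\varphi b$, there is a reduction to an elementary system all of whose solutions identify $a$ and $b$.*

**Proof.** Let $\prec$ be the transitive relation generated by putting $x\prec g$ when $x$ occurs in $y+z$ for a relation $g+y=g+z$. Then $x\prec g$ implies $\varphi x\ll\varphi g$.

Let $X_0$ be the set of $\prec$-maximal generators among those occurring in $a+b$. It is an antichain. So we can reassign heights, compatibly with $\prec$, in such a way that $X_0$ consists exactly of the generators of some height $h$, and no generator has height $h-1$.

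Put $v=\varphi(a+b)$, and let $a_0,b_0$ be the parts of $a,b$ in $F(X_0)$. The other generators in $a+b$ map into $\operatorname{Inf}(v)$. So $\varphi a_0=\varphi b_0$ modulo $\operatorname{Inf}(v)$.

By Lemma 5.1(e), the quotient is a direct limit of finitely generated free monoids [9]. Hence, modulo $\operatorname{Inf}(v)$, the map $\varphi|_{F(X_0)}$ factors through some $\sigma\colon F(X_0)\to F(X_1)$ with $\sigma a_0=\sigma b_0$.

Lift the images of $X_1$ to $M^*$. By refinement, we can remove summands in $\operatorname{Inf}(v)$ from these lifts so that, for each $x\in X_0$,
$$\varphi(x)=\varphi(\sigma x)+r_x\quad\text{with }r_x\ll v.$$
Substitute $\sigma x+r_x$ for $x$, giving $X_1$ height $h$ and the new generators $r_x$ height $h-1$. The old relations keep the form required in Definition 5.2.

The equation $a=b$ becomes $c+y=c+z$, where $c=\sigma a_0$ and the generators in $y+z$ have height less than $h$. Since $\varphi(y+z)\ll v=\varphi(2c+y+z)$, Lemma 5.1(a) and (b) give $\varphi(y+z)\ll\varphi(c)$. Adjoin this relation and apply Lemma 5.3. ∎

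**Theorem 5.5.** *Every strongly separative, almost unperforated refinement cone is approximately scattered.*

**Proof.** Let $N\to M$ be a homomorphism with $N$ finitely generated, hence finitely presented. Start from its generators, and apply Lemma 5.4 to its relations one at a time. It remains to show that the map $\varphi$ of an elementary system factors through a solution in a countable scattered cone.

We define countable compact spaces $\Omega_g$ by induction on the height of $g$. For $y\in F(X)$, let $\Omega_y$ be the corresponding disjoint union. Let $t_g$ be the sum of the elements $y+z$ over all relations $g+y=g+z$. Let $\Omega_g$ be the one-point compactification of $\mathbb N\times\Omega_{t_g}$; it is a single point if $t_g=0$. We call $\{n\}\times\Omega_{t_g}$ the $n$-th *layer*.

Each relation $g+y=g+z$ gives a homeomorphism $\Omega_g\sqcup\Omega_y\to\Omega_g\sqcup\Omega_z$. It moves that relation's copies of $\Omega_y$ up one layer, moves its copies of $\Omega_z$ down one layer, and fixes the rest.

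Let $M_0$ be the type monoid generated by these homeomorphisms and by the identifications between copies. To obtain a group action, add spare copies so that each of these maps joins disjoint compact open sets, and extend each map to an involution. The space is countable. So $M_0$ is a countable scattered refinement cone, as in Corollary 4.6, and $g\mapsto[\Omega_g]$ is a solution.

We now define a finitely additive $M^*$-valued measure on compact open sets. By Lemma 5.1(b), we can choose $g_0=\varphi g$ and
$$g_n=g_{n+1}+\varphi(t_g),\qquad\varphi(t_g)\ll g_{n+1}.$$
Give the individual layers the measure already defined on $\Omega_{t_g}$. Give measure $g_n$ to the *$n$-th tail*, which consists of the layers from $n$ onward and the point at infinity.

The homeomorphism of a relation takes the $(n+1)$-th tail together with the $n$-th copy of $\Omega_y$ onto the same tail together with the $n$-th copy of $\Omega_z$. These sets have equal measure, because $g_{n+1}+\varphi y=g_{n+1}+\varphi z$ by separativity. Away from the point at infinity, the homeomorphism is locally an identification between copies.

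So the measure is invariant. It induces a homomorphism $M_0\to M^*$ taking $[\Omega_g]$ to $\varphi g$. ∎

Theorems 4.4 and 5.5 together give part (a) of the Theorem.

**Problem 5.6.** Is every countable, separative, almost unperforated refinement cone approximately scattered?

**Final comments.** Section 5 uses almost unperforation only in Lemma 5.1(a). It uses strong separativity, as opposed to separativity, only in Lemma 5.1(b). Separativity itself is already needed in Definition 1.2, so the method gives no information on nonseparative cones.
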